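\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks

\title{On Submodular Prophet Inequalities against an Almighty Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the submodular prophet inequality problem of Rubinstein and Singla, independent random elements are revealed one at a time, and an algorithm selects a feasible subset of them to maximize a non-negative submodular function. Chekuri and Livanos reduced the problem to greedy Online Contention Resolution Schemes (OCRSs), and Qiu and Singla sharpened the reduction. Their results hold against an almighty adversary, who sees all realizations and coins before choosing the order. For non-monotone functions both lose a factor of $4$, inherited from the original analysis of OCRSs.

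We remove this factor: a greedy OCRS rounds every non-negative submodular function with the guarantee that it has for modular functions. A $(b,c)$-selectable scheme therefore gives the ratio $c(be^{-b}-\varepsilon)$, which improves the known non-monotone bound by a factor of at least $2.3$ for every constraint. For matroids we obtain $0.269$ for monotone functions and $0.187$ for general ones, where the previous bounds were $1/5.02$ and $1/20.07$. Both matroid ratios exceed what the reduction can give with any greedy OCRS for matroids. All of our algorithms run in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A prophet inequality compares an online algorithm, which sees independent random values one by one and decides on each immediately, with a prophet who sees all of them first. When one value may be chosen, the algorithm can secure half of the prophet's expectation and no more \cite{KS}. Kleinberg and Weinberg \cite{KW} extended the factor $1/2$ to the selection of an independent set in a matroid. Feldman, Svensson and Zenklusen \cite{FSZ} introduced greedy Online Contention Resolution Schemes (OCRSs), which handle many other constraints. These schemes also tolerate an \emph{almighty adversary}, who chooses the arrival order after seeing every realization and every coin of the algorithm. For matroids they give $1/4$ against this adversary. Abdi, Banihashem, Hajiaghayi and Mittal \cite{ABHM} recently raised this to $1/2$.

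\medskip\noindent{\bf Combinatorial prophet inequalities:}
The results above concern additive objectives. In the Submodular Prophet Inequality (SPI) problem of Rubinstein and Singla \cite{RS}, each of $n$ days produces a random element, independently of the other days. The algorithm accepts a set of days subject to a downward-closed constraint, and receives the value of a non-negative submodular function on the elements of those days. Rubinstein and Singla obtained a small constant ratio for matroids.

The main theorem of Chekuri and Livanos \cite{CL} applies to every constraint with a $(b,c)$-selectable greedy OCRS, runs in polynomial time, and holds against the almighty adversary. Ignoring arbitrarily small errors, its ratio is $c\,e^{-b}(1-e^{-b})$ for monotone functions and a quarter of this for general functions. Qiu and Singla \cite{QS} removed the factor $e^{-b}$, which leaves
\begin{equation}\label{eq:previous}
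  c\,(1-e^{-b}) \quad\text{(monotone)}, \qquad\qquad \frac c4\,(1-e^{-b}) \quad\text{(general)}.
\end{equation}
To our knowledge these are the best bounds in this model. We work in the same model throughout.

\medskip\noindent{\bf Motivation and technical challenges:}
Two obstacles limit \eqref{eq:previous}. The first is the factor $4$. An OCRS protects certain elements, but the adversary decides which others are accepted with them, and for a non-monotone function these can destroy value. The remedy in \cite{FSZ} is to discard half of the output at random, which costs a factor of $4$.

The second obstacle is selectability itself. Already for rank-one matroids a greedy OCRS has $c\le e^{-b}$, so the monotone bound in \eqref{eq:previous} cannot pass $1/4$. The additive algorithm of \cite{ABHM} avoids selectability by crediting each accepted element with a threshold that its value is known to exceed. With a submodular objective the value of an element is not known when it arrives, since a later element may make it redundant.

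\subsection{Our contributions}

\paragraph{Rounding non-monotone functions:}
Our first result concerns OCRSs in general. It was proved in \cite{FSZ} for monotone functions, and with $c/4$ in place of $c$ for general ones. Here $F$ denotes the multilinear extension of $f$.

\begin{theorem}\label{thm:intro-round}
Let $f$ be a non-negative submodular function, and let $A$ be the output of a $(b,c)$-selectable greedy OCRS for $\cP$ on a point $y\in b\cdot\cP$. Against the almighty adversary, $\E[f(A)]\ge c\cdot F(y)$.
\end{theorem}

The scheme is run unchanged, with no pruning or subsampling. The factor $c$ is the best possible even for modular functions.

\paragraph{Submodular prophet inequalities:}
For $b\in(0,1]$ let
\[
  \phi(b)=\begin{cases} 1-e^{-b} & \text{if $f$ is monotone},\\ b\,e^{-b} & \text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:intro-general}
Suppose that the constraint has a solvable relaxation with an efficient $(b,c)$-selectable greedy OCRS. For every $\varepsilon>0$ there is a randomized polynomial-time algorithm for SPI that is $c\,(\phi(b)-\varepsilon)$-competitive against the almighty adversary.
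\end{theorem}

For monotone functions this recovers \eqref{eq:previous}. For general functions it is larger by the factor $4b/(e^b-1)\ge 2.3$, which tends to $4$ as $b\to0$. The term $be^{-b}$ cannot be replaced by $1-e^{-b}$. It is within a factor $1-b^2/2$ of the best value that the scaled relaxation of \cite{CL} can guarantee (Appendix~\ref{app:limits}).\footnote{The bounds for general functions in the July 2021 version of \cite{CL} use a reduction that duplicates elements. This reduction does not preserve submodularity for non-monotone functions; see Appendix~\ref{app:limits}. We do not use it, and Theorem~\ref{thm:intro-general} implies the bounds for general functions stated in \cite{CL,QS}.}

\begin{theorem}\label{thm:intro-matroid}
For every matroid constraint, $b\in(0,1]$ and $\varepsilon>0$, there is a randomized polynomial-time algorithm for SPI whose ratio against the almighty adversary is at least
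\[
  \phi(b)\left(1-\frac{b}{1+\phi(b)}\right)-\varepsilon .
\]
In particular, the ratio $0.269$ is achievable for monotone functions and $0.187$ for general functions.
\end{theorem}

No greedy OCRS for matroids can make Theorem~\ref{thm:intro-general} give more than $1/4$ and $1/(2e)<0.184$, respectively (Appendix~\ref{app:limits}). Theorem~\ref{thm:intro-matroid} passes both barriers. We do not claim that its constants are optimal. Table~\ref{tab:results} lists the resulting ratios.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Constraint & \multicolumn{3}{c|}{Monotone} & \multicolumn{3}{c|}{General}\\
 & \cite{CL} & \cite{QS} & Here & \cite{CL} & \cite{QS} & Here\\
\hline\hline
Uniform matroid, rank $k\to\infty$ & $1/4.3$ & $1-1/e$ & same & $1/17.2$ & $1/6.33$ & $\mathbf{1/2.72}$\\ \hline
Matroid & $1/7.4$ & $1/5.02$ & $\mathbf{1/3.72}$ & $1/30$ & $1/20.07$ & $\mathbf{1/5.35}$\\ \hline
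Matching & $1/9.5$ & $1/6.75$ & same & $1/38$ & $1/27$ & $\mathbf{1/8.16}$\\ \hline
Knapsack & $1/17.5$ & $1/13.4$ & same & $1/70$ & $1/53.6$ & $\mathbf{1/15.4}$\\ \hline
\end{tabular}
\caption{Polynomial-time competitive ratios against the almighty adversary.}
\label{tab:results}
\end{table}

\subsection{Brief overview of technical ideas}

\emph{Shares:} Our algorithms mark a random set $R$ of realized elements and accept a subset of it. We divide $f(R)$ into shares, one for each marked element. The shares are non-negative, every subset of $R$ is worth at least the sum of its shares, and a share can only fall when more elements are marked. Ordinary marginal values are not suitable, as they may be negative. We take instead the marginal values of $L\mapsto\min\{f(T):L\subseteq T\subseteq R\}$, the worst completion of $L$ available to the adversary. This function is submodular in $L$ and $R$ \emph{jointly}. Theorem~\ref{thm:intro-round} then follows from Harris' inequality, as in the analysis of monotone contention resolution schemes by Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}.

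\smallskip\noindent\emph{Labels:} For matroids we need more than the total of the shares, because a share that is usually zero and occasionally huge cannot pay a threshold. We attach a label to each element and cap its share at that label. We then prove a weighted correlation gap: for any non-negative weights, the shares can be chosen so that on weighted average they retain a $\phi(b)/b$ fraction of the labels. The differential inequality behind this is that of \cite{CCPV,FNS}. We find the labels by the approximate-or-separate method of Buchbinder, Naor and Wajc \cite{BNW}.

\smallskip\noindent\emph{Matroids:} We treat the labels as additive values and apply the decomposition into minors of Kalantarzadeh and Pashkovich \cite{KP} and of \cite{ABHM}. As in \cite{ABHM}, thresholds are collected from every accepted element, and the excess only from elements that lie in every basis. The new term in the analysis is the threshold lost on elements that turn out to be redundant. The weighted correlation gap bounds it by a $b-\phi(b)$ fraction of the total price.

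\subsection{Other related work}

Lucier \cite{Lucier} surveys prophet inequalities and asks for better constants in the model of \cite{RS}. For additive objectives and a known fixed order, Lee and Singla \cite{LS} obtain a $1/2$-selectable OCRS for matroids. Livanos \cite{Livanos} shows that greedy schemes cannot exceed $1/e$ even in rank one. Contention resolution for non-monotone functions loses nothing offline \cite{CVZ} or in random order \cite{AW}, where a pruning step is used. Shares that fall as the population grows are called cross-monotone in cost sharing, where marginal values \cite{MS} and the egalitarian solution \cite{DR} are standard examples for submodular functions. Minimizing over supersets and convolving with a modular function are classical operations \cite{Lovasz}.

\paragraph{Organization:} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:spi} develops the labelled relaxation and its correlation gap. Section~\ref{sec:rounding} proves the three theorems above, and Section~\ref{sec:conclusion} discusses what remains open. The appendices contain standard lemmas, a sampling estimate, and examples that limit the OCRS approach.

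\section{Preliminaries}\label{sec:prelim}

A set function $f$ is \emph{submodular} if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T$, and \emph{monotone} if $f(S)\le f(T)$ for $S\subseteq T$. As in \cite{CL}, objective functions are non-negative, satisfy $f(\emptyset)=0$, and are given by a value oracle. The \emph{multilinear extension} $F(y)$ is the expectation of $f$ on a set that contains each element $a$ independently with probability $y_a$. We write $S+a$, $S-a$ and $f(a)$ for $S\cup\{a\}$, $S\setminus\{a\}$ and $f(\{a\})$. For a vector $y$ we write $y(S)=\sum_{a\in S}y_a$.

Let $\cI$ be a downward-closed family of subsets of $\cN=[n]$. A \emph{relaxation} is a downward-closed rational polytope $\cP\subseteq[0,1]^{\cN}$ that contains the characteristic vectors of all members of $\cI$. It is \emph{solvable} if linear optimization over it, and hence separation \cite{GLS}, takes polynomial time.

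\begin{definition}[Greedy OCRS \cite{FSZ}]
Given $y\in b\cdot\cP$, a greedy OCRS draws a downward-closed family $\cF\subseteq\cI$. Independently, a set $D$ of \emph{active} indices contains each $i$ independently with probability $y_i$. An arriving active index is accepted if the accepted set remains in $\cF$. Index $i$ is \emph{safe} if $I+i\in\cF$ for every $I\in\cF$ with $I\subseteq D-i$. The scheme is \emph{$(b,c)$-selectable} if, for every $y\in b\cdot\cP$, each index is safe with probability at least $c$.
\end{definition}

An index that is active and safe is accepted in every arrival order.

\section{The Submodular Prophet Inequality Problem}\label{sec:spi}

An instance consists of independent random variables $X_1,\dots,X_n$, one per \emph{day}, with values in disjoint finite sets $\cU_1,\dots,\cU_n$. For $a\in\cU_i$ we are given $p_a=\Pr[X_i=a]>0$. The objective $f$ is defined on $\cU=\bigcup_i\cU_i$, and the accepted days must form a member of $\cI$. We may assume that each single day is feasible. The benchmark is
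\[
  \opt=\E\Big[\max_{I\in\cI}f(\{X_i:i\in I\})\Big].
\]
Put $W=\sum_{a\in\cU}p_af(a)$. Subadditivity and the feasibility of single days give $\opt\le W\le n\cdot\opt$, so we measure errors in units of $W$. We assume $W>0$.

Fix $b\in(0,1]$. Let $\kappa(t)=1$ if $f$ is monotone and $\kappa(t)=e^{-t}$ otherwise. In both cases
\[
  \phi:=\phi(b)=\int_0^b e^{t-b}\kappa(t)\,dt\ \le\ b .
\]

\paragraph{Algorithmic approach:} As in \cite{RS,CL}, we compute a fractional solution offline and round it online. Our fractional solution is indexed by elements together with labels. A label is an upper limit on the credit that the analysis may give to the element.

\subsection{An upper bound on the prophet's value}

Fix a positive integer $N$ and let $\cV=\cU\times\{0,1,\dots,N\}$. A \emph{pair} $o=(a,j)\in\cV$ has element $a(o)=a$ and \emph{label} $\ell_o=jf(a)/N$. Let $\cV_i$ be the set of pairs whose element is in $\cU_i$. For $Z\subseteq\cV$ let $\overline Z=\{a(o):o\in Z\}$. Our relaxation is
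\[
  \cQ=\Big\{x\in\mathbb{R}_{\ge0}^{\cV}\ :\ \sum_{o:\,a(o)=a}x_o\le p_a\ \text{ for all }a\in\cU,\quad (x(\cV_i))_{i\in\cN}\in\cP\Big\}.
\]
Every $x\in\cQ$ satisfies $\ell\cdot x\le W$ and $x(\cV)\le n$. For $L\subseteq\cV$ and $R\subseteq\cU$ define
\begin{equation}\label{eq:g}
  g(L,R)=\min_{T\subseteq R}\Big\{f(T)+\sum_{o\in L:\ a(o)\notin T}\ell_o\Big\}.
\end{equation}
We regard $g$ as a set function on the disjoint union of $\cV$ and $\cU$, and call the members of this union \emph{items}. It can be evaluated in polynomial time by submodular minimization \cite{GLS}.

\begin{lemma}\label{lem:g}
The function $g$ is non-negative and submodular. Moreover:
\begin{enumerate}
\item[(i)] $g(\emptyset,R)=0$ and $0\le g(L+o,R)-g(L,R)\le\ell_o$;
\item[(ii)] if $\overline L\subseteq R$, then $g(L,R)\le f(\overline L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ and $T'$ attain the minimum for $(L,R)$ and $(L',R')$. Then $T\cup T'$ is admissible for $(L\cup L',R\cup R')$, and $T\cap T'$ is admissible for $(L\cap L',R\cap R')$. The expression in braces in \eqref{eq:g} is submodular in $(L,T)$: this holds for $f(T)$, and $\one[o\in L,\ a(o)\notin T]$ is the cut function of a single arc. Hence $g$ is submodular. Non-negativity and (i) follow from $f\ge0$ and $f(\emptyset)=0$. For (ii), take $T=\overline L$.
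\end{proof}

\begin{lemma}\label{lem:prophet}
There is a random set $O\subseteq\cV$, with at most one pair per element, whose vector of marginals $x^*$ lies in $\cQ$ and satisfies $\ell\cdot x^*\ge\opt-W/N$. In every outcome,
\begin{equation}\label{eq:prophet}
  g(L,R)\ge\ell(L)\qquad\text{for all $L\subseteq O$ and $R\subseteq\overline O$.}
\end{equation}
If $f$ is monotone, then \eqref{eq:prophet} holds for all $R\subseteq\cU$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_k$ be the elements chosen by the prophet, and let
\[
  m_j=f(\{a_1,\dots,a_j\})-f(\{a_1,\dots,a_{j-1}\}).
\]
By submodularity, $m_j$ is at most $f(a_j)$ and at least the marginal value of $a_j$ with respect to all the other chosen elements. The latter is non-negative, since the prophet could have omitted $a_j$. For each $j$, put into $O$ one pair of $a_j$ whose label is largest subject to being at most $m_j$. This rounding loses at most $f(a_j)/N$, and hence at most $W/N$ in total expectation. The chosen elements are realized and their days are feasible, so $x^*\in\cQ$.

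For $T\subseteq\overline O$, submodularity gives $f(T)\ge\sum_{a_j\in T}m_j$. Thus $f(T)$ covers the labels of the pairs in $L$ whose element is in $T$, and the sum in \eqref{eq:g} covers the rest. If $f$ is monotone and $T$ is arbitrary, first use $f(T)\ge f(T\cap\overline O)$.
\end{proof}

\subsection{Fractional solution and correlation gap}

\begin{definition}[Weighting]
A \emph{weighting} is a set $K\subseteq\cV$ of \emph{kept} pairs together with a vector $\theta\in[0,1]^K$. Its level sets are $S_s=\{o\in K:\theta_o\ge s\}$ for $s\in(0,1]$.
\end{definition}

Fix $x\in\cQ$ and a weighting. Give each $o\in K$ an independent exponential clock of rate $x_o$, and let $Z_t$ be the set of pairs whose clocks have rung by time $t$. For $S\subseteq K$ and $o\in K$ put
\[
  g_S(Z)=g(Z\cap S,\overline Z),\qquad G_S(t)=\E[g_S(Z_t)],\qquad
  \Delta_{S,o}(t)=\E[g_S(Z_t+o)-g_S(Z_t)].
\]
Then $G_S(0)=0$ and $G_S'(t)=\sum_{o\in K}x_o\Delta_{S,o}(t)$. The quantity that our rounding will recover is
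\[
  \Gamma(x,K,\theta)=\int_0^1 G_{S_s}(b)\,ds .
\]
The next inequality is linear in $x^*$, although its coefficients depend on $x$.

\begin{lemma}\label{lem:valid}
For all $S\subseteq K$ and $t\ge0$,
\[
  G_S(t)+\sum_{o\in K}x^*_o\,\Delta_{S,o}(t)\ \ge\ \kappa(t)\sum_{o\in S}\ell_ox_o^* .
\]
\end{lemma}
\begin{proof}
Fix an outcome of $O$, drawn independently of the clocks, and let $Y=O\cap K$. Adding $o\in Y$ to $Z_t$ adds the item $a(o)$ to the argument of $g$, and also the item $o$ if $o\in S$. These sets of items are disjoint for distinct $o\in Y$. Submodularity of $g$ therefore gives
\[
  g_S(Z_t)+\sum_{o\in Y}\big(g_S(Z_t+o)-g_S(Z_t)\big)\ \ge\ g_S(Z_t\cup Y).
\]
It suffices to show that $\E[g_S(Z_t\cup Y)]\ge\kappa(t)\,\ell(Y\cap S)$, and then to average over $O$.

If $f$ is monotone, Lemmas~\ref{lem:g}(i) and~\ref{lem:prophet} give
\[
  g_S(Z_t\cup Y)\ge g\big(Y\cap S,\overline{Z_t\cup Y}\big)\ge\ell(Y\cap S).
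\]
In general, the clocks of one element have total rate at most $1$. So each item lies in $(Z_t\cap S,\overline{Z_t})$ with probability at most $1-e^{-t}$. Apply Lemma~\ref{lem:bfns} to the non-negative submodular function $(L,R)\mapsto g(L\cup(Y\cap S),R\cup\overline Y)$. Together with \eqref{eq:prophet}, this gives
\[
  \E[g_S(Z_t\cup Y)]\ge e^{-t}g(Y\cap S,\overline Y)\ge e^{-t}\ell(Y\cap S).\qedhere
\]
\end{proof}

Still keeping $x$ and the weighting fixed, define an affine function of $x'\in\mathbb{R}^{\cV}$ by
\begin{equation}\label{eq:psi}
  \Psi(x')=\int_0^1\!\!\int_0^b e^{t-b}\Big(G_{S_s}(t)+\sum_{o\in K}x'_o\,\Delta_{S_s,o}(t)\Big)dt\,ds\ -\ \phi\sum_{o\in K}\theta_o\ell_ox'_o .
\end{equation}

\begin{lemma}\label{lem:psi}
We have $\Psi(x)=\Gamma(x,K,\theta)-\phi\sum_{o\in K}\theta_o\ell_ox_o$ and $\Psi(x^*)\ge0$.
\end{lemma}
\begin{proof}
At $x'=x$ the integrand is the derivative in $t$ of $e^{t-b}G_{S_s}(t)$, which proves the identity. For the inequality, integrate Lemma~\ref{lem:valid} and use $\int_0^1\one[o\in S_s]\,ds=\theta_o$.
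\end{proof}

In particular, $x=x^*$ satisfies $\Gamma\ge\phi\sum_o\theta_o\ell_ox_o$ for every weighting. This is the weighted correlation gap. We cannot compute $x^*$, but any $x$ that violates the inequality is separated from $x^*$ by $\Psi$.

\begin{theorem}\label{thm:fractional}
Suppose that a polynomial-time procedure, possibly randomized, produces a weighting from any $x\in\cQ$. Let $\delta\in(0,1)$ and $N=\lceil2/\delta\rceil$. In time polynomial in the input size and $1/\delta$, and with probability at least $1-\delta$, one can find $x\in\cQ$ and a weighting $(K,\theta)$ that the procedure produced from $x$, such that
\[
  \ell\cdot x\ge\opt-\delta W\qquad\text{and}\qquad
  \Gamma(x,K,\theta)\ge\phi\sum_{o\in K}\theta_o\ell_ox_o-\delta W .
\]
\end{theorem}
\begin{proof}
Let $\gamma=\delta W/2$. For each multiple $B$ of $\gamma$ in $[0,W]$, run the ellipsoid method on $\{x\in\cQ:\ell\cdot x\ge B\}$ with the following oracle.

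If the query $x$ lies outside this polytope, return a violated constraint. Otherwise, call the procedure and use Lemma~\ref{lem:estimate} to compute an affine function $\widehat\Psi$ that is within $\gamma$ of $\Psi$ on all of $\cQ$. If $\widehat\Psi(x)\ge-\gamma$, accept $x$ and end the run. If not, return the inequality $\widehat\Psi(x')\ge-\gamma$.

There are polynomially many calls, so we can arrange that all estimates are accurate with probability at least $1-\delta$. Assume that they are. An accepted point has $\Psi(x)\ge-2\gamma$, which is the second conclusion by Lemma~\ref{lem:psi}.

If $B\le\ell\cdot x^*$, then $x^*$ satisfies every returned inequality, again by Lemma~\ref{lem:psi}. These inequalities have polynomially bounded encoding length. A run that accepts no query ends after polynomially many steps with a proof that the returned inequalities are infeasible \cite[Chapter~6]{GLS}. So the run for such a $B$ accepts a point. We output the point accepted for the largest $B$. It satisfies $\ell\cdot x\ge\ell\cdot x^*-\gamma\ge\opt-\delta W$.
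\end{proof}

\section{Rounding the fractional solution}\label{sec:rounding}

Both of our algorithms begin by marking realized elements. Given a vector $q$ with $0\le q\le p$, we \emph{mark} the realization $X_i=a$ with probability $q_a/p_a$. Let $R$ be the set of marked elements and $D$ the set of their days. Then $\Pr[a\in R]=q_a$, and distinct days are independent.

For the analysis only, each element $a$ carries a non-empty random set $J_a$ of its own pairs. These sets are independent of each other and of everything else. Let $Z=\bigcup_{a\in R}J_a$, so that $\overline Z=R$. Fix a linear order $\prec$ on $\cV$. The \emph{share} of $o\in Z$ is
\[
  w_o(Z)=g(Z_{\preceq o},\overline Z)-g(Z_{\prec o},\overline Z),
\]
where the subscripts denote initial segments of $Z$. We put $w_o(Z)=0$ for $o\notin Z$, and write $w_o$ when $Z$ is clear.

\begin{lemma}\label{lem:shares}
The shares have the following properties.
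\begin{enumerate}
\item[(i)] $0\le w_o(Z)\le\ell_o$.
\item[(ii)] If $S$ is an initial segment of $(\cV,\prec)$, then $\sum_{o\in S}w_o(Z)=g(Z\cap S,\overline Z)$.
\item[(iii)] If $A\subseteq\overline Z$, then $f(A)\ge\sum_{o:\,a(o)\in A}w_o(Z)$.
\item[(iv)] If $o\in Z\subseteq Z'$, then $w_o(Z')\le w_o(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Lemma~\ref{lem:g}(i), and the sum in (ii) telescopes. For (iii), let $L=\{o\in Z:a(o)\in A\}$. By submodularity and Lemma~\ref{lem:g}(ii),
\[
  \sum_{o\in L}w_o(Z)\le\sum_{o\in L}\big(g(L_{\preceq o},\overline Z)-g(L_{\prec o},\overline Z)\big)=g(L,\overline Z)\le f(A).
\]
For (iv), the two shares are the marginal values of the item $o$ with respect to $(Z'_{\prec o},\overline{Z'})$ and $(Z_{\prec o},\overline Z)$. The first of these sets of items contains the second.
\end{proof}

\begin{lemma}\label{lem:harris}
Let $\cE_i$ be an event determined by $D-i$ and by auxiliary randomness independent of $Z$. Suppose that $\cE_i$ is preserved when days are removed from $D$. Then every $o\in\cV_i$ satisfies $\E[w_o\one_{\cE_i}]\ge\Pr[\cE_i]\cdot\E[w_o]$.
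\end{lemma}
\begin{proof}
Generate $Z$ in two independent steps. First draw, for each day $j$ that can be marked, a set $C_j$ distributed as $Z\cap\cV_j$ conditioned on $j\in D$. Then draw $D$ and put $Z=\bigcup_{j\in D}C_j$.

Condition on all the sets $C_j$, on whether $i\in D$, and on the auxiliary randomness. Now $\one_{\cE_i}$ and $w_o$ are both non-increasing functions of the independent indicators $\one[j\in D]$, $j\ne i$; for $w_o$ this is Lemma~\ref{lem:shares}(iv). By Lemma~\ref{lem:fkg}, the conditional expectation of their product is at least the product of their conditional expectations. One of these two factors depends only on the auxiliary randomness, and the other does not depend on it. Averaging proves the lemma.
\end{proof}

A point $x\in\cQ$ and a weighting $(K,\theta)$ define the following \emph{induced marking}. Let
\begin{equation}\label{eq:q}
  q_a=\Pr[a\in\overline{Z_b}]=1-\exp\Big(-b\sum_{o\in K:\,a(o)=a}x_o\Big).
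\end{equation}
When $q_a>0$, let $J_a$ be distributed as the set of pairs of $a$ in $Z_b$, conditioned on being non-empty. Order $K$ by non-increasing $\theta_o$, and place the other pairs last. Then $q\le p$ and $Z\subseteq K$. Also $(q(\cU_i))_{i}\in b\cdot\cP$ and $\Pr[o\in Z]\le bx_o$.

\begin{lemma}\label{lem:induced}
For the induced marking, $\sum_{o\in K}\theta_o\,\E[w_o]\ge\Gamma(x,K,\theta)$.
\end{lemma}
\begin{proof}
Each $S_s$ is an initial segment, so Lemma~\ref{lem:shares}(ii) gives $\sum_o\theta_ow_o=\int_0^1g_{S_s}(Z)\,ds$. Fix $S=S_s$ and condition on the sets $J_a$. The function
\[
  R\mapsto g\Big(S\cap\bigcup_{a\in R}J_a,\ R\Big)
\]
is submodular, because distinct elements contribute disjoint sets of items. By Lemma~\ref{lem:day}, its expectation can only fall if we include the elements in $R$ independently with probabilities $q_a$. After this change and averaging over the $J_a$, the set $Z$ has the distribution of $Z_b$. Hence $\E[g_S(Z)]\ge G_S(b)$.
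\end{proof}

\subsection{Constraints with a greedy OCRS}

\begin{theorem}\label{thm:round}
Let $0\le q\le p$ and $y=(q(\cU_i))_{i\in\cN}\in b\cdot\cP$. Run a $(b,c)$-selectable greedy OCRS on $y$, with the marked days as the active ones, and let $A$ be the set of accepted elements. Against the almighty adversary,
\[
  \E[f(A)]\ \ge\ c\cdot\E[f(R)]\ \ge\ c\cdot F(q).
\]
\end{theorem}
\begin{proof}
Let $J_a$ consist of the single pair $(a,N)$, whose label is $f(a)$. For $T\subseteq R$ we have $f(T)+\sum_{a\in R\setminus T}f(a)\ge f(R)$, with equality at $T=R$. Hence $\sum_ow_o=g(Z,R)=f(R)$.

Let $\cE_i$ be the event that day $i$ is safe. In every order, $A$ is a subset of $R$ that contains the marked elements of all safe days. By Lemma~\ref{lem:shares}(i) and (iii),
\[
  f(A)\ge\sum_{i\in\cN}\sum_{o\in\cV_i}w_o\one_{\cE_i}.
\]
The right-hand side does not depend on the order. By Lemma~\ref{lem:harris}, with $\cF$ as the auxiliary randomness, its expectation is at least $c\sum_o\E[w_o]=c\cdot\E[f(R)]$. The second inequality of the theorem is Lemma~\ref{lem:day}.
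\end{proof}

Theorem~\ref{thm:intro-round} is the case in which each $\cU_i$ has one element and the marks are the activations.

\begin{proof}[Proof of Theorem~\ref{thm:intro-general}]
Apply Theorem~\ref{thm:fractional} with the constant weighting $K=\cV$, $\theta\equiv1$, and use the induced marking. Suppose that the computation succeeds. By Lemmas~\ref{lem:shares}(iii) and~\ref{lem:induced},
\[
  \E[f(R)]\ge\sum_o\E[w_o]\ge\Gamma(x,K,\theta)\ge\phi\cdot\opt-2\delta W.
\]
Now apply Theorem~\ref{thm:round}. Since $f\ge0$ and $W\le n\cdot\opt$, the choice $\delta=\varepsilon/(3n)$ absorbs both the error and the failure probability.
\end{proof}

The last column of Table~\ref{tab:results}, apart from the matroid row, follows from known schemes. Matchings have a $(b,e^{-2b})$-selectable greedy OCRS \cite{FSZ}, and $b=1/3$ gives $1/(3e)$. A knapsack has a $(b,\frac{1-2b}{2-2b})$-selectable one for $b\le1/2$ \cite{FSZ}, and $b=0.26$ gives more than $0.065$. For a uniform matroid of rank $k$, take $\cF=\cI$ and $b=1-k^{-1/3}$. Chebyshev's inequality gives $c=1-o(1)$, so the ratio tends to $1/e$.

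\subsection{Matroid constraints}

Let $\cI$ be the family of independent sets of a matroid $M$ with rank function $r$, and let $\cP$ be its matroid polytope. Given $x\in\cQ$, define the \emph{excess} of day $i$ over $\lambda\ge0$ by
\[
  \sigma_i(\lambda)=\phi\sum_{o\in\cV_i}x_o\max\{\ell_o-\lambda,0\}.
\]
This is the expected excess of a random variable that equals $\ell_o$ with probability $\phi x_o$ for each $o\in\cV_i$, and is zero otherwise. The following decomposition therefore applies.\footnote{For computation, round $\phi$ down to a rational number. Lemma~\ref{lem:psi} remains true, and the loss is absorbed in $\varepsilon$.}

\begin{lemma}[\cite{KP,ABHM}]\label{lem:decomp}
One can compute in polynomial time a partition of $\cN$ into blocks $E_1,\dots,E_m$ and numbers $\lambda_1\ge\dots\ge\lambda_m\ge0$ with the following property. Let $M_j=(M/(E_1\cup\dots\cup E_{j-1}))|E_j$, with rank function $r_j$. Then
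\begin{equation}\label{eq:dense}
  \sum_{i\in S}\sigma_i(\lambda_j)\le\lambda_j\,r_j(S)\qquad\text{for all }S\subseteq E_j,
\end{equation}
with equality for $S=E_j$.
\end{lemma}

To construct the blocks, contract those already chosen. Take the least $\lambda$ for which the analogue of \eqref{eq:dense} holds for all sets of remaining days, and let the next block be a non-empty tight set. Subtracting the equality for that set shows that the same $\lambda$ is feasible in the next round. The polynomial-time implementation is in \cite{ABHM}.

For $i\in E_j$ write $\tau_i=\lambda_j$ and $\sigma_i=\sigma_i(\lambda_j)$. For $o\in\cV_i$ write $\tau_o=\tau_i$. The \emph{total price} is
\[
  \Pi=\sum_{j=1}^m\lambda_j\,r_j(E_j)=\sum_{i\in\cN}\sigma_i .
\]

\begin{lemma}\label{lem:price}
We have $\sum_{o\in\cV}\tau_ox_o\le\Pi$ and $\Pi\ge\frac{\phi}{1+\phi}\,\ell\cdot x$.
\end{lemma}
\begin{proof}
Let $y_i=x(\cV_i)$, let $E_{\le j}=E_1\cup\dots\cup E_j$, and put $\lambda_{m+1}=0$. Since $y\in\cP$, summation by parts gives
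\[
  \sum_o\tau_ox_o=\sum_j(\lambda_j-\lambda_{j+1})\,y(E_{\le j})\le\sum_j(\lambda_j-\lambda_{j+1})\,r(E_{\le j})=\Pi .
\]
Therefore $\Pi=\sum_i\sigma_i\ge\phi\sum_ox_o(\ell_o-\tau_o)\ge\phi\,(\ell\cdot x-\Pi)$.
\end{proof}

We now specify the weighting produced from $x$. Keep the pairs
\[
  K=\{o\in\cV:\ell_o>\tau_o\}.
\]
Through \eqref{eq:q}, this fixes the distribution of the set $D$ of marked days. For $i\in E_j$, let $\cE_i$ be the event that $i$ is not spanned in $M_j$ by $(D\cap E_j)-i$, and let $u_i=\Pr[\cE_i]$. For $o\in K\cap\cV_i$ put
\[
  \theta^\circ_o=u_i\Big(1-\frac{\tau_o}{\ell_o}\Big)+\frac{\tau_o}{\ell_o}\ \in[0,1].
\]
The procedure estimates each $u_i$ to within $\delta$ by sampling $D$, and defines $\theta$ by the same formula from the estimates. Thus $|\theta_o-\theta_o^\circ|\le\delta$ for all $o\in K$, except with exponentially small probability.

\begin{algorithm}[h]
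Find $x$ and $(K,\theta)$ by Theorem~\ref{thm:fractional}, using the weighting above\;
Let $M_1,\dots,M_m$ be the minors for this $x$, and let $q$ be given by \eqref{eq:q}\;
$A\leftarrow\emptyset$, and $I_j\leftarrow\emptyset$ for all $j$\;
\ForEach{arriving day $i\in E_j$, with realization $a$}{
  Mark $a$ with probability $q_a/p_a$\;
  \If{$a$ is marked and $I_j+i$ is independent in $M_j$}{
    $I_j\leftarrow I_j+i$ and $A\leftarrow A+a$\;
  }
}
Return $A$\;
\caption{Algorithm for matroid constraints}
\label{alg:matroid}
\end{algorithm}

By the definition of contraction, $I_1\cup\dots\cup I_m$ is independent in $M$. In every order, the final $I_j$ is a basis of $D\cap E_j$ in $M_j$. In particular, a marked day $i$ is accepted whenever $\cE_i$ occurs. We analyze the algorithm with the shares of the induced marking.

\begin{lemma}\label{lem:matroid}
For fixed $x$ and $(K,\theta)$, and against the almighty adversary,
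\[
  \E[f(A)]\ \ge\ \sum_{i\in\cN}(1-u_i)\sigma_i+\sum_{o\in K}\theta^\circ_o\,\E[w_o]-b\sum_{o\in K}\tau_ox_o .
\]
\end{lemma}
\begin{proof}
Split the share of each $o\in Z$ into a threshold, an excess and a shortfall:
\[
  w_o=\tau_o+\Big(1-\frac{\tau_o}{\ell_o}\Big)w_o-\tau_o\Big(1-\frac{w_o}{\ell_o}\Big).
\]
All three are non-negative, because $0\le\tau_o<\ell_o$ and $0\le w_o\le\ell_o$. By Lemma~\ref{lem:shares}(iii), $f(A)$ is at least the sum of the shares of the accepted elements. We count one threshold for each accepted day, count the excess only on days where $\cE_i$ occurs, and charge the shortfall of every pair in $Z$. This gives
\begin{equation}\label{eq:pathwise}
  f(A)\ \ge\ \sum_{j}\lambda_jr_j(D\cap E_j)
  +\sum_{i}\sum_{o\in K\cap\cV_i}\Big(1-\frac{\tau_o}{\ell_o}\Big)w_o\one_{\cE_i}
  -\sum_{o\in Z}\tau_o\Big(1-\frac{w_o}{\ell_o}\Big).
\end{equation}
The right-hand side does not depend on the order.

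For the first term, apply \eqref{eq:dense} to $S=\spn_{M_j}(D\cap E_j)$. This set has rank $r_j(D\cap E_j)$ and contains every $i\in E_j$ for which $\cE_i$ fails. So the first term has expectation at least $\sum_i(1-u_i)\sigma_i$.

By Lemma~\ref{lem:harris}, the second term has expectation at least
\[
  \sum_i\sum_{o\in K\cap\cV_i}u_i\Big(1-\frac{\tau_o}{\ell_o}\Big)\E[w_o].
\]
Since $\Pr[o\in Z]\le bx_o$, the third term, with its sign, has expectation at least
\[
  \sum_{o\in K}\frac{\tau_o}{\ell_o}\,\E[w_o]-b\sum_{o\in K}\tau_ox_o .
\]
Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-matroid}]
With probability at least $1-2\delta$, Theorem~\ref{thm:fractional} succeeds and all estimates of the $u_i$ are accurate. Condition on such an outcome of the preprocessing. We have $\sum_o\E[w_o]\le\ell\cdot x\le W$, so replacing $\theta^\circ$ by $\theta$ or back costs at most $\delta W$ each time. Lemma~\ref{lem:induced} and Theorem~\ref{thm:fractional} then give
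\[
  \sum_{o\in K}\theta^\circ_o\,\E[w_o]\ \ge\ \phi\sum_{o\in K}\theta^\circ_o\ell_ox_o-3\delta W
  \ =\ \sum_{i}u_i\sigma_i+\phi\sum_{o\in K}\tau_ox_o-3\delta W .
\]
Substitute this into Lemma~\ref{lem:matroid}. The probabilities $u_i$ cancel, and Lemma~\ref{lem:price} yields
\begin{align*}
  \E[f(A)]&\ge\Pi-(b-\phi)\sum_{o\in K}\tau_ox_o-3\delta W\\
  &\ge(1-b+\phi)\,\Pi-3\delta W\\
  &\ge\phi\Big(1-\frac{b}{1+\phi}\Big)\opt-4\delta W .
\end{align*}
Taking $\delta=\varepsilon/(6n)$ proves the general bound.

For monotone functions take $b=0.7$. Then $\phi=0.50341\ldots$ and the bound exceeds $0.26902-\varepsilon$. For general functions take $b=0.48$. Then $\phi=0.29701\ldots$ and the bound exceeds $0.18709-\varepsilon$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Non-monotonicity costs nothing when a fractional solution is rounded by a greedy OCRS, even against the almighty adversary. It affects our bounds only through the fractional solution, where $1-e^{-b}$ becomes $be^{-b}$. For matroids, capping the shares by labels makes threshold arguments available and gives better ratios than selectability can.

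We have not determined the optimal ratio for matroids against the almighty adversary. Our lower bounds are $0.269$ and $0.187$, and the single-item upper bound is $1/2$. The bound \eqref{eq:pathwise} credits no excess to an accepted element that lies on a circuit of marked days, which seems the most likely place for a gain. We have also not improved the monotone ratios for matchings and knapsacks. Finally, it is open whether $be^{-b}$ in Theorem~\ref{thm:intro-general} can be raised to $b/(1+b)$ for small $b$.

\begin{thebibliography}{99}
\small

\bibitem{ABHM} H. Abdi, K. Banihashem, M. Hajiaghayi and D. Mittal. Optimal matroid prophets against almighty adversaries and delegation. arXiv:2611.30933, 2026.

\bibitem{AW} M. Adamczyk and M. W{\l}odarczyk. Random order contention resolution schemes. In \emph{FOCS}, 2018.

\bibitem{BFNS} N. Buchbinder, M. Feldman, J. Naor and R. Schwartz. Submodular maximization with cardinality constraints. In \emph{SODA}, 2014.

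\bibitem{BNW} N. Buchbinder, J. Naor and D. Wajc. Chasing submodular objectives, and submodular maximization via cutting planes. arXiv:2511.13605, 2025.

\bibitem{CCPV} G. Calinescu, C. Chekuri, M. P\'al and J. Vondr\'ak. Maximizing a submodular set function subject to a matroid constraint. In \emph{IPCO}, 2007.

\bibitem{CL} C. Chekuri and V. Livanos. On submodular prophet inequalities and correlation gap. arXiv:2107.03662, 2021.

\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM Journal on Computing}, 43(6), 2014.

\bibitem{DR} B. Dutta and D. Ray. A concept of egalitarianism under participation constraints. \emph{Econometrica}, 57(3), 1989.

\bibitem{FNS} M. Feldman, J. Naor and R. Schwartz. A unified continuous greedy algorithm for submodular maximization. In \emph{FOCS}, 2011.

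\bibitem{FSZ} M. Feldman, O. Svensson and R. Zenklusen. Online contention resolution schemes. In \emph{SODA}, 2016.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Harris} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society}, 56, 1960.

\bibitem{KP} S. Kalantarzadeh and K. Pashkovich. Simple and almost non-adaptive $\frac12$-approximation for matroid prophet inequalities. arXiv:2607.20269, 2026.

\bibitem{KW} R. Kleinberg and S. M. Weinberg. Matroid prophet inequalities. In \emph{STOC}, 2012.

\bibitem{KS} U. Krengel and L. Sucheston. Semiamarts and finite values. \emph{Bulletin of the AMS}, 83(4), 1977.

\bibitem{LS} E. Lee and S. Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. In \emph{ESA}, 2018.

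\bibitem{Livanos} V. Livanos. Simple and optimal greedy online contention resolution schemes. In \emph{NeurIPS}, 2022.

\bibitem{Lovasz} L. Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

\bibitem{Lucier} B. Lucier. An economic view of prophet inequalities. \emph{SIGecom Exchanges}, 16(1), 2017.

\bibitem{MS} H. Moulin and S. Shenker. Strategyproof sharing of submodular costs: budget balance versus efficiency. \emph{Economic Theory}, 18, 2001.

\bibitem{QS} F. V. Qiu and S. Singla. Submodular dominance and applications. arXiv:2207.04957, 2022.

\bibitem{RS} A. Rubinstein and S. Singla. Combinatorial prophet inequalities. In \emph{SODA}, 2017.

\end{thebibliography}

\appendix

\section{Background on Submodularity and Sampling}\label{app:background}

\begin{lemma}[Lemma 2.2 of \cite{BFNS}]\label{lem:bfns}
Let $h$ be non-negative and submodular. If a random set $S$ contains each item with probability at most $\pi$, with arbitrary correlations, then $\E[h(S)]\ge(1-\pi)h(\emptyset)$.
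\end{lemma}

\begin{lemma}[\cite{Harris}]\label{lem:fkg}
If $h_1$ and $h_2$ are non-increasing functions of finitely many independent $0/1$ random variables, then $\E[h_1h_2]\ge\E[h_1]\,\E[h_2]$.
\end{lemma}

The next lemma is a simple case of the submodular dominance used in \cite{QS}.

\begin{lemma}\label{lem:day}
Let $h$ be submodular on $\cU$. Let $R$ contain at most one element of each $\cU_i$, independently across days, with $\Pr[a\in R]=q_a$. Let $R'$ contain each $a$ independently with probability $q_a$. Then $\E[h(R)]\ge\E[h(R')]$.
\end{lemma}
\begin{proof}
Pass from $R'$ to $R$ one day at a time. If $S$ is the set of elements on the days other than $i$, then submodularity gives
\[
  \E[h(S\cup(R'\cap\cU_i))]\le h(S)+\sum_{a\in\cU_i}q_a\big(h(S+a)-h(S)\big)=\E[h(S\cup(R\cap\cU_i))].\qedhere
\]
\end{proof}

\section{Estimating the Separating Inequality}\label{app:estimate}

An element may have a tiny probability and a huge value, so direct sampling of $g$ is not accurate enough. We condition on each pair in turn.

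\begin{lemma}\label{lem:estimate}
Given $x\in\cQ$, a weighting, and $\zeta,\beta\in(0,1)$, one can compute in time polynomial in the input size, $N$, $1/\zeta$ and $\log(1/\beta)$ an affine function $\widehat\Psi$ such that, with probability at least $1-\beta$, we have $|\widehat\Psi-\Psi|\le\zeta W$ on $\cQ$. Its encoding length has a polynomial bound that does not depend on $x$.
\end{lemma}
\begin{proof}
Let $H_0=\int_0^1\int_0^be^{t-b}\,\E[g_{S_s}(Z_t)]\,dt\,ds$. For $o'\in K$, define $H_{o'}$ in the same way with $Z_t+o'$ in place of $Z_t$. Then
\[
  \Psi(x')=H_0+\sum_{o'\in K}x'_{o'}\big(H_{o'}-H_0-\phi\,\theta_{o'}\ell_{o'}\big).
\]
By Lemma~\ref{lem:g}(i), $h_S(Z)=g_S(Z)/\ell(Z)$ lies in $[0,1]$, where $0/0=0$. Writing $g_S(Z)=\sum_{o\in Z}\ell_oh_S(Z)$ and using the independence of the clocks, we get
\begin{align*}
  \E[g_S(Z_t)]&=\sum_{o\in K}\ell_o(1-e^{-tx_o})\,\E[h_S(Z_t+o)],\\
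  \E[g_S(Z_t+o')]&=\ell_{o'}\,\E[h_S(Z_t+o')]+\sum_{o\in K-o'}\ell_o(1-e^{-tx_o})\,\E[h_S(Z_t+o+o')].
\end{align*}
Draw $(s,t)$ uniformly from $[0,1]\times[0,b]$, and note that $1-e^{-tx_o}\le x_o$. This expresses $H_0$ and each $H_{o'}$ as a combination, with coefficients $\ell_ox_o$ and $\ell_{o'}$, of means of $[0,1]$-valued random variables that can be sampled in polynomial time.

By Hoeffding's inequality, polynomially many samples estimate all these means to within $\eta=\zeta/(4n+4)$. The error in $H_0$ is then at most $\eta W$, and the error in $H_{o'}$ is at most $\eta(W+\ell_{o'})$. For $x'\in\cQ$ the total error is at most
\[
  \eta W+2\eta W\,x'(\cV)+\eta\,\ell\cdot x'\le(2n+2)\eta W=\zeta W/2.
\]
All coefficients are $O(W+\max_af(a))$ in absolute value. Rounding them to a fixed polynomial number of bits costs at most another $\zeta W/2$.
\end{proof}

\section{Limits of the OCRS Approach}\label{app:limits}

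The fractional solution in \cite{CL} lies in $b\cdot\cP''$, where $\cP''=\{z\in\mathbb{R}^{\cU}:0\le z\le p,\ (z(\cU_i))_i\in\cP\}$. The marking vector \eqref{eq:q} lies in the same set.

\begin{proposition}\label{prop:nonmono}
For all $b\in(0,1]$ and $\eta\in(0,1)$ there is an unconstrained instance with $\opt=1+b(1-\eta)$ in which $F(z)\le b$ for every $z\in b\cdot\cP''$. For $b=1$, no online algorithm has expected value above $1$ on this instance.
\end{proposition}
\begin{proof}
Let $X_1=a_1$ always. Let $X_2=a_2$ with probability $\eta$, and let $X_2$ be an element with no effect on $f$ otherwise. Put
\[
  f(S)=b\cdot\one[a_1\in S]+\eta^{-1}\cdot\one[a_2\in S,\ a_1\notin S].
\]
This is the sum of a modular function and a directed cut function. The prophet takes $a_2$ alone if it is realized and $a_1$ otherwise, which gives the stated $\opt$. If $z\in b\cdot\cP''$, then $z_{a_2}\le b\eta$, so $F(z)\le bz_{a_1}+b(1-z_{a_1})=b$. For $b=1$, present $X_1$ first. Either decision leads to expected value at most $1$.
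\end{proof}

As $\eta\to0$, the ratio $F(z)/\opt$ is at most $b/(1+b)$. This is less than $1-e^{-b}$, while $be^{-b}\ge(1-b^2/2)\cdot b/(1+b)$. The unconstrained family has a $(1,1)$-selectable OCRS. So the case $b=1$ shows that no algorithm can guarantee $c(1-e^{-b})$ for general functions.

The same function shows why duplicating elements fails without monotonicity. Replace $a_1$ by two copies, either of which counts as $a_1$. The marginal value of one copy is $b-\eta^{-1}<0$ given $\{a_2\}$, but it is $0$ given $a_2$ and the other copy. The new function is therefore not submodular.

The next bound is due to Livanos \cite{Livanos} for $b=1$, and the general case is no harder.

\begin{proposition}\label{prop:barrier}
If all rank-one matroids have a $(b,c)$-selectable greedy OCRS, then $c\le e^{-b}$. Consequently $c(1-e^{-b})\le1/4$ and $c\,be^{-b}\le1/(2e)$.
\end{proposition}
\begin{proof}
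Take $y_i=b/n$ for all $i\in[n]$. A downward-closed family $\cF$ is determined by the set $H$ of singletons in it. An index is safe exactly when it is in $H$ and no other member of $H$ is active. If $|H|=hn$, the average probability of being safe is
\[
  h\,(1-b/n)^{hn-1}\le\frac{he^{-bh}}{1-b/n}\le\frac{e^{-b}}{1-b/n},
\]
because $he^{-bh}$ is increasing on $[0,1]$. Average over $\cF$ and let $n\to\infty$. The two consequences follow by maximizing $e^{-b}(1-e^{-b})$ and $be^{-2b}$.
\end{proof}

\end{document}
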